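\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{{\bf A}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the basic identity for the doubling kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg and Soudry showed that the kernel of the generalized doubling method carries a cuspidal representation into an outer conjugate of itself, and that the resulting operator is Eulerian. We give a short proof of this theorem, unfolding included, for symplectic and special orthogonal groups at once. Every vanishing and invariance property required of the Speh representation is read off from one inclusion of subspaces at one finite place.
\end{abstract}

\maketitle

\section{Introduction}
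Let $G$ be a symplectic or a special orthogonal group over a number field $F$, and let $\A$ be the ring of adeles of $F$. For an $F$-group $Y$, write $[Y]=Y(F)\backslash Y(\A)$. In \cite{PS-R}, Piatetski-Shapiro and Rallis obtained the standard $L$-function of an irreducible cuspidal representation $\pi$ of $G(\A)$ by restricting a Siegel Eisenstein series to $G\times G$ and integrating it against two cusp forms. Cai, Friedberg, Ginzburg and Kaplan \cite{C-F-G-K} found how to twist this construction by an irreducible cuspidal representation $\tau$ of $GL_n(\A)$. Their Eisenstein series $E(f_s)$ lives on a larger group $H$, and is induced from a Speh representation attached to $\tau$. Their kernel is the Fourier coefficient
\begin{equation}\label{ker}
T(g,h)=\int\limits_{[U]}E(f_s)(ut(g,h))\psi_U^{-1}(u)du,
\end{equation}
where $U$ is unipotent and $t$ embeds $G\times G$ in the stabilizer of the character $\psi_U$. These data, and an involution $\iota$ of $G$ which comes with them, are recalled in Section \ref{prelim}. Put $\varphi^\iota(g)=\varphi(g^\iota)$, and let $\pi^\iota$ be the space of all $\varphi^\iota$ with $\varphi\in\pi$. For $\varphi\in\pi$ and $\varphi_1\in\pi^\iota$, the generalized doubling integral is
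\begin{equation}\label{dbl}
\int\limits_{[G]\times[G]}\overline{\varphi_1(g)}\varphi(h)T(g,h)dgdh.
\end{equation}
For split $G$, its local factor at an unramified place $v$ is
\begin{equation}\label{cv}
c_v(s)=\frac{L(\pi_v\times\tau_v,s+\frac12)}{d_v(s)},
\end{equation}
where $d_v(s)$ is the local normalizing factor of the Eisenstein series. See \cite{C-F-G-K}, \cite{C-F-K}.

In \cite{G-S1}, Ginzburg and Soudry integrate in the second variable only,
\begin{equation}\label{xi}
\xi(\varphi,f_s)(g)=\int\limits_{[G]}\varphi(h)T(g,h)dh,
\end{equation}
and obtain a number of Rankin-Selberg integrals from Fourier coefficients of this function. Their starting point is the following result (\cite{G-S1}, Theorem 1).

\begin{theorem}\label{main}
Let $\varphi\in\pi$, and assume that the section $f_s$ is holomorphic and $K$-finite.

1. $\xi(\varphi,f_s)$ is a meromorphic function of $s$, with values in a finite dimensional subspace of $\pi^\iota$.

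2. The integral \eqref{xi} is Eulerian. For decomposable data, unramified outside a finite set of places $S$, and for $\mathrm{Re}(s)$ large,
\begin{equation}\label{euler}
\xi(\varphi,f_s)=\prod_{v\notin S}c_v(s)\cdot
\Big(\bigotimes_{v\in S}\pi_v(\Phi_{v,s})\varphi_v\otimes\bigotimes_{v\notin S}\varphi_v\Big)^\iota .
\end{equation}
Here $\Phi_{v,s}$ is the function \eqref{phiv}, and $c_v(s)$ is the unramified local factor of \eqref{dbl}. Thus, once the Eisenstein series is normalized, \eqref{xi} and \eqref{dbl} represent the same partial $L$-function.
\end{theorem}

The proof in \cite{G-S1} has two parts. First, \eqref{xi} is unfolded to a convolution. This is where the main work lies, and for it the reader is sent to the unfolding process of \cite{C-F-G-K} and to Sections 2 and 3 of \cite{G-S2}. Second, the convolution is continued in $s$ place by place, by means of the meromorphic continuation of the ramified local doubling integrals.

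The simplest unfolding of \eqref{dbl} that we know of is due to Cai \cite{C}, who replaces double cosets by maximal isotropic subspaces. Some of these are discarded because of the character $\psi_U$, and others because of the theorem of \cite{G}, \cite{J-L} on the unipotent orbit of the Speh representation. The remaining ones call for two invariance properties. One of them is deduced from that theorem, and the other from the uniqueness of local models at all places.

We replace these steps by a single one. At an unramified place, the Speh representation is a constituent of a space of sections over flags $\Lambda_1\subset\dots\subset\Lambda_n$. The character $\psi_U$ is given by a nilpotent operator $N$. We test the character against the whole flag, rather than against its last member, and find that the only flags which matter satisfy
\begin{equation}\label{key}
\Lambda_j\subset\ker N^j .
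\end{equation}
The case $j=n$ discards the unwanted subspaces, and the cases $j<n$ give both invariance properties. We need no double coset representatives, no results on the unipotent orbit of the Speh representation, and no part of the known unfolding of \eqref{dbl}. The local theory at the ramified places is not needed either. A volume argument shows that we convolve with an integrable function, and the continuation then takes place in a finite dimensional space.

Beyond general facts on algebraic groups and automorphic forms, the unfolding uses only the Satake parameter of the Speh representation at one place, and the standard criterion of \cite{B-Z} for invariant distributions. The evaluation \eqref{cv} is not used in the proof; it gives a name to the Euler product common to \eqref{dbl} and \eqref{xi}.

Several ideas below are borrowed. The parametrization of the terms by isotropic subspaces follows \cite{C}, and Lemma \ref{nil} is a variant for flags of Proposition 2.3 there. Bounding the Fourier coefficients of a Speh representation through one unramified component is the method of \cite{G} and \cite{C-F-G-K}. Fourier expansions are used to prove invariance in \cite{C-F-G-K} and \cite{C}. The final division of the terms into graphs and negligible orbits is that of \cite{PS-R}. For recent work on the twisted Jacquet modules which are the local analogs of \eqref{ker}, see \cite{H}.

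\section{Notations and Preliminaries}\label{prelim}
\subsection{The Groups}
Let $W$ be an $m$-dimensional space over $F$, with a non-degenerate symplectic or symmetric form $\langle\ ,\ \rangle$. Let $G$ be $Sp(W)$ or $SO(W)$. We do not need $G$ to be split. As in \cite{G-S2}, we leave out the split torus $SO_2$. Then $G$ has no nontrivial $F$-rational characters, $[G]$ has finite volume, and cusp forms are rapidly decreasing. The space of $\pi$ consists of the smooth vectors of an irreducible closed subspace of the cuspidal part of $L^2([G])$.

Take copies $W_i$, $|i|\le n-1$, of $W$, and one more copy $W'$. Denote the copies of a vector $w$ by $w_i$ and $w'$. On
$$
V=W_{n-1}\oplus\dots\oplus W_0\oplus\dots\oplus W_{1-n}\oplus W'
$$
define a form by $(a_i,b_{-i})=(-1)^i\langle a,b\rangle$ and $(a',b')=-\langle a,b\rangle$, all other pairs of summands being orthogonal. Let $H$ be $Sp(V)$ or $SO(V)$. We grade $V$ by $V_0=W_0\oplus W'$ and $V_i=W_i$ for $i\ne0$. The symbols $V_{\le i}$, $V_{<i}$, $V_{>i}$ denote the evident sums. Let $M\subset H$ be the subgroup preserving the grading, and let
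$$
U=\{u\in H\ :\ (u-1)V_i\subset V_{>i}\ \text{ for all } i\}.
$$
Then $MU$ is a parabolic subgroup with unipotent radical $U$.

Define $N$ by $Nw_i=w_{i-1}$ for $i>1-n$, and $Nw_{1-n}=Nw'=0$. It is an element of degree $-1$ in the Lie algebra of $H$, and
\begin{equation}\label{kern}
\ker N^n=V_{\le0},\qquad \ker N^j=W'\oplus V_{\le j-n}\quad(1\le j<n).
\end{equation}
Fix a nontrivial character $\psi$ of $F\backslash\A$. For $u\in U$, let $u_i\in End(W)$ be the block of $u$ which maps $W_{i-1}$ to $W_i$. The blocks $u_i$ and $u_{1-i}$ are adjoint to each other. The character in \eqref{ker} is
\begin{equation}\label{char}
\psi_U(u)=\psi\big(\tfrac12\tr(Nu)\big)=\psi\Big(\sum_{i>0}\tr u_i\Big)=\psi\Big(\sum_{i\le0}\tr u_i\Big).
\end{equation}

Let $t(g,h)\in M$ act by $g$ on every $W_i$, and by $h^\iota$ on $W'$. It commutes with $N$, and so it preserves $\psi_U$. In the proof, $\iota$ may be any $F$-automorphism of $G$ with $\iota^2=1$. In the matrix realization of \cite{C-F-G-K}, it records the choice of a basis of $W'$. For example, if $G=Sp_{2k}$, a standard symplectic basis of $W'$ is obtained from that of $W$ by applying $\left(\begin{smallmatrix}&I_k\\ I_k&\end{smallmatrix}\right)$, and $\iota$ is conjugation by this matrix, as in \cite{G-S1}.

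We fix maximal compact subgroups $K\subset H(\A)$ and $K_G\subset G(\A)$. As usual, they are chosen so that $t(K_{G,v}\times K_{G,v})\subset K_v$ at the Archimedean places and at almost all finite places.

For an isotropic subspace $I\subset W'$, let $P_I=\{h\in G: t(1,h)I=I\}$. This is a parabolic subgroup of $G$, proper when $I\ne0$. Denote its unipotent radical by $R_I$. For $r\in R_I$, the operator $t(1,r)-1$ kills $I$ and all the $W_i$, and it maps $I^\perp$ into $I$.

\subsection{Eisenstein Series}\label{eis}
Consider the maximal isotropic subspace
\begin{equation}\label{L0}
L^0=\{w_0+w'\ :\ w\in W\}\oplus W_{-1}\oplus\dots\oplus W_{1-n}.
\end{equation}
It is a sum of $n$ copies of $W$, and we identify $GL(L^0)$ with $GL_{nm}$ accordingly. Its stabilizer $P$ is a Siegel parabolic subgroup of $H$. Working with $P$ instead of its standard conjugate does not change the Eisenstein series; it absorbs into the section the element denoted by $\delta$ in \cite{G-S1}.

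Let $\Delta=\Delta(\tau,m)$ be the Speh representation of $GL_{nm}(\A)$. Let $f_s$ be a $K$-finite, holomorphic section of $Ind_{P(\A)}^{H(\A)}\Delta|\det\cdot|^s$, viewed as a complex valued function. By a {\sl Lagrangian} we shall mean a subspace $L=\gamma^{-1}L^0$ with $\gamma\in H(F)$. For such $L$, put $f_L(x)=f_s(\gamma x)$. Then, for $\mathrm{Re}(s)$ large,
$$
E(f_s)(x)=\sum_L f_L(x).
$$
We use the basic analytic properties of this series (\cite{M-W}, II.1.5 and IV.1). For $\mathrm{Re}(s)$ large, $\sum_L|f_L|$ converges and has moderate growth. The series continues meromorphically to the plane, and once its poles are cleared, it has moderate growth locally uniformly in $s$. Since $\varphi$ is rapidly decreasing, $\xi(\varphi,f_s)(g)$ is meromorphic in $s$ for each fixed $g$.

Fix a finite place $v_0$ where $\tau$ is unramified, with inducing characters $\chi_1,\dots,\chi_n$. Then $\Delta_{v_0}$ is the unramified representation attached to the characters $\chi_j|\cdot|^{(m+1)/2-l}$, where $1\le j\le n$ and $1\le l\le m$. Hence it is a subquotient of
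\begin{equation}\label{dps}
Ind\,(\chi_1\circ\det\otimes\dots\otimes\chi_n\circ\det),
\end{equation}
the induction being from the parabolic subgroup of $GL_{nm}(F_{v_0})$ with Levi part $GL_m^n$. See \cite{C-F-G-K}, Sec. 2.2.

\subsection{Three Lemmas on Flags}
The first lemma is a form of the Bruhat decomposition.

\begin{lemma}\label{graded}
Let $F'$ be $F$ or $F_{v_0}$. Any chain of isotropic subspaces of $V\otimes F'$ can be moved by an element of $U(F')$ to a chain of graded subspaces. If $u\in U(F')$, and both $L$ and $uL$ are graded, then $uL=L$.
\end{lemma}
\begin{proof}
The stabilizer of the chain and $MU$ are parabolic subgroups, so they have a maximal split torus $A$ in common, and $uAu^{-1}\subset M$ for some $u\in U(F')$ (\cite{B}, Sec. 20). The torus $uAu^{-1}$ then contains the central cocharacter of $M$ which defines the grading. Hence $u$ moves the chain to a graded one. For the second assertion, each homogeneous $a\in L$ is a homogeneous component of $ua$, and therefore lies in $uL$.
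\end{proof}

By a {\sl flag in} a Lagrangian $L$ we mean a chain
$$
\Lambda:\quad 0=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_n=L\otimes F_{v_0},\qquad \dim\Lambda_j=jm.
$$
From now on we omit the extension of scalars from the notation.

\begin{lemma}\label{test}
Let $Y$ be a unipotent $F$-subgroup of $H$ which stabilizes a Lagrangian $L$, and let $\eta$ be a character of $Y(\A)$, trivial on $Y(F)$. Assume that
$$
\int\limits_{[Y]}f_L(yx)\eta^{-1}(y)dy\ne0
$$
for some $x\in H(\A)$. Then there is a flag $\Lambda$ in $L$ such that $\eta$ is trivial on the stabilizer $Y_\Lambda$ of $\Lambda$ in $Y(F_{v_0})$.
\end{lemma}
\begin{proof}
Identify $L$ with $L^0$ by an element of $H(F)$. Then $f_L(yx)=\phi(y|_L)$ for a smooth automorphic form $\phi$ in $\Delta$. The translates of $\phi$ by $GL_{nm}(F_{v_0})$ span a direct sum of copies of $\Delta_{v_0}$. Thus the integral yields a nonzero $(Y(F_{v_0}),\eta)$-equivariant functional on $\Delta_{v_0}$. Twisted Jacquet functors are exact, so \eqref{dps} has such a functional too.

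Now \eqref{dps} is the space of locally constant sections of a line bundle on the compact space of flags in $L$. We apply \cite{B-Z}, Theorems 6.9 and 6.15: for an algebraic action over a $p$-adic field, if an equivariant sheaf has a nonzero invariant distribution, then so does its restriction to some orbit. Applied to our line bundle twisted by $\eta^{-1}$, this gives a flag $\Lambda$ whose $Y(F_{v_0})$-orbit carries a nonzero $\eta$-equivariant distribution. The group $Y_\Lambda$ acts on the fiber at $\Lambda$ through its determinants on the spaces $\Lambda_j/\Lambda_{j-1}$, that is, trivially. So we have a nonzero $\eta$-equivariant functional on $C_c^\infty(Y_\Lambda\backslash Y(F_{v_0}))$. Both groups are unimodular, and Frobenius reciprocity shows that $\eta$ is trivial on $Y_\Lambda$.
\end{proof}

Call a flag {\sl relevant} if its members are graded, and $\psi_U$ is trivial on its stabilizer in $U(F_{v_0})$.

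\begin{lemma}\label{nil}
A relevant flag $\Lambda$ in $L$ satisfies \eqref{key}. In particular,
\begin{equation}\label{incl}
L\subset V_{\le0},\qquad \Lambda_j\subset(L\cap W')\oplus V_{\le j-n}\quad(j<n).
\end{equation}
\end{lemma}
\begin{proof}
We show that $N\Lambda_j\subset\Lambda_{j-1}$. It is enough to prove that $(Na,b)=0$ for homogeneous $a\in\Lambda_j$ and $b\in\Lambda_{j-1}^\perp$. This is clear unless $\deg a+\deg b=1$. In that case
$$
X(z)=(z,b)a-(a,z)b
$$
is an element of degree one in the Lie algebra of $H$. Since $L$ is isotropic, $X$ kills $\Lambda_{j-1}$ and maps $L$ into $\Lambda_j$. Hence, for all $c\in F_{v_0}$, the element $\exp(cX)$ of $U(F_{v_0})$ stabilizes $\Lambda$, and
$$
1=\psi_U(\exp(cX))=\psi_{v_0}\big(\tfrac c2\tr(NX)\big)=\psi_{v_0}\big(c(Na,b)\big).
$$
So $(Na,b)=0$. This proves \eqref{key}, and \eqref{incl} follows from \eqref{kern}, as $L$ is graded.
\end{proof}

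\section{Proof of Theorem \ref{main}}
\subsection{The Inner Integrals}
For a graded Lagrangian $L$, let $U_L$ be its stabilizer in $U$, and put
$$
\lambda_L(x)=\int\limits_{[U_L]}f_L(ux)\psi_U^{-1}(u)du.
$$
The group $U_{L^0}$ acts on \eqref{L0} through the full group of upper unipotent matrices with blocks of size $m$. By the last expression in \eqref{char}, $\psi_U$ is given on it by the sum of the traces of the blocks just above the diagonal. Thus $\lambda_{L^0}$ is the composition of $f_s$ with the Whittaker-Speh-Shalika coefficient, which is denoted by $f_{W(\mathcal E_\tau),s}$ in \cite{G-S1}.

\begin{lemma}\label{inner}
Let $L$ be a graded Lagrangian, and let $I=L\cap W'$.

1. If $\lambda_L\ne0$, then $L=(L\cap V_0)\oplus V_{<0}$.

2. $\lambda_L(t(1,r)x)=\lambda_L(x)$ for all $r\in R_I(\A)$.

3. $\lambda_{L^0}(t(b,b^\iota)x)=\lambda_{L^0}(x)$ for all $b\in G(\A)$.
\end{lemma}
\begin{proof}
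Let $Z$ be an $F$-subgroup of $M$, either trivial or isomorphic to the additive group, such that
\begin{equation}\label{Z}
Z\ \text{ preserves } L,\ \text{ the character } \psi_U|_{U_L},\ \text{ and every relevant flag in } L.
\end{equation}
Suppose that the function $z\mapsto\lambda_L(zx)$ on $[Z]$ has a nonzero Fourier coefficient with respect to a character $\theta$. Lemma \ref{test}, for $Y=U_LZ$ and $\eta(uz)=\psi_U(u)\theta(z)$, gives a flag $\Lambda$ in $L$ with $\eta$ trivial on $Y_\Lambda$. By Lemma \ref{graded}, some element of $U(F_{v_0})$ moves $\Lambda$ to a graded chain, and this element stabilizes $L$. It therefore lies in $Y(F_{v_0})$, and we may assume that $\Lambda$ is graded. Then $\Lambda$ is relevant. By \eqref{Z}, $Z(F_{v_0})\subset Y_\Lambda$, so $\theta$ is trivial at $v_0$. Since $F+F_{v_0}$ is dense in $\A$, we get $\theta=1$.

We draw two conclusions. Taking $Z$ trivial, we see that if $\lambda_L\ne0$, then $L$ has a relevant flag. Taking any $Z$ as in \eqref{Z}, we see that $\lambda_L$ is left invariant under $Z(\A)$. The three assertions now follow from \eqref{incl}.

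1. We have $L\subset V_{\le0}$, and hence $L=L^\perp\supset V_{<0}$.

2. Since $L\subset I^\perp$, the group $t(1,R_I)$ preserves $L$. It preserves $\psi_U$. It fixes $I\oplus V_{<0}$ pointwise, and this space contains all the proper members of a relevant flag. So its one-parameter $F$-subgroups satisfy \eqref{Z}, and their adele points generate $t(1,R_I(\A))$.

3. Here $I=0$. By comparing dimensions in \eqref{incl}, a relevant flag has $\Lambda_j=V_{\le j-n}$ for $j<n$, and these spaces are preserved by $M$. For $b\in SL(W)$, let $\hat b\in M$ be the element which acts on \eqref{L0} by $\mathrm{diag}(b,\dots,b)$ and preserves the graded isotropic complement $\{w_0-w':w\in W\}\oplus V_{>0}$. Conjugation by $\hat b$ does not change the traces of the blocks, so it preserves $\psi_U|_{U_{L^0}}$. Thus the images of the root subgroups of $SL(W)$ satisfy \eqref{Z}. The adele points of these root subgroups generate a dense subgroup of $SL_m(\A)$. By continuity, $\lambda_{L^0}$ is left invariant under $\hat b$ for all $b\in SL_m(\A)$. Finally, $\hat b=t(b,b^\iota)$ for $b\in G(\A)$.
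\end{proof}

\subsection{The Unfolding}
Let $\mathrm{Re}(s)$ be large. By Lemma \ref{graded}, each $U(F)$-orbit of Lagrangians has exactly one graded member. Collecting the terms of the Eisenstein series by orbits, we obtain
\begin{equation}\label{sum}
T(g,h)=\sum_{L\ \mathrm{graded}}T_L(g,h),\qquad
T_L(g,h)=\int\limits_{U_L(\A)\backslash U(\A)}\lambda_L(ut(g,h))\psi_U^{-1}(u)du.
\end{equation}
Let $T_L^+$ be the same integral with the integrand replaced by its absolute value. Then
\begin{equation}\label{maj}
\sum_{L\ \mathrm{graded}}T_L^+(g,h)\le\int\limits_{[U]}\sum_{\mathrm{all}\ L}|f_L(ut(g,h))|du.
\end{equation}
The right hand side has moderate growth, and this justifies the rearrangements below. For $\gamma\in G(F)$, $r\in R_{L\cap W'}(\A)$ and $b\in G(\A)$, we have
\begin{equation}\label{rules}
\begin{gathered}
T_L(g,\gamma h)=T_{t(1,\gamma)^{-1}L}(g,h),\\
T_L(g,rh)=T_L(g,h),\qquad T_{L^0}(bg,b^\iota h)=T_{L^0}(g,h).
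\end{gathered}
\end{equation}
The first rule follows from the definition of $f_L$. The other two follow from Lemma \ref{inner} upon conjugating $u$. The conjugation preserves the measure, because $R_{L\cap W'}$ and $G$ have no nontrivial $F$-rational characters. The same rules hold for $T_L^+$.

For an isotropic subspace $I\subset W'$, let $T_I$ be the sum of the terms of \eqref{sum} with $L\cap W'=I$. By the first rule, the $G(F)$-orbit of $I$ contributes to \eqref{xi} the integral
$$
\int\limits_{P_I(F)\backslash G(\A)}\varphi(h)T_I(g,h)dh.
$$
By the second rule, the constant term of $\varphi$ along $R_I$ appears here as an inner integral. So the contribution is zero when $I\ne0$.

Let $I=0$. By the first part of Lemma \ref{inner}, we need only consider $L=(L\cap V_0)\oplus V_{<0}$. The space $L\cap V_0$ is maximal isotropic in $W_0\oplus W'$ and meets $W'$ trivially, so it is the graph of an isometry of $W$. Such a graph defines a member of the $H(F)$-orbit of $L^0$ exactly when the isometry has determinant one. Hence these $L$ are the spaces $t(1,\gamma)^{-1}L^0$, $\gamma\in G(F)$, each counted once. Put $\Phi_s(h)=T_{L^0}(1,h)$. The first and third rules give
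\begin{equation}\label{conv}
\xi(\varphi,f_s)(g)=\int\limits_{G(\A)}\varphi(h)T_{L^0}(g,h)dh=\int\limits_{G(\A)}\Phi_s(h)\varphi(g^\iota h)dh.
\end{equation}

\subsection{The Continuation}
We keep $\mathrm{Re}(s)$ large, and show first that the majorant $\Phi_s^+(h)=T^+_{L^0}(1,h)$ of $\Phi_s$ is integrable on $G(\A)$. By \eqref{maj} and \eqref{rules}, the function $\sum_{\gamma\in G(F)}\Phi_s^+(g^{-1}\gamma h)$ is bounded on compact subsets of $[G]\times[G]$. Choose a compact set $C\subset[G]$ which has at least two thirds of the total volume. For every $h\in G(\A)$, the set $C\cap Ch^{-1}$ has at least one third of it. Therefore
\begin{equation}\label{L1}
\begin{aligned}
\frac{\mathrm{vol}([G])}{3}\int\limits_{G(\A)}\Phi_s^+(h)dh
&\le\int\limits_{G(\A)}\Phi_s^+(h)\,\mathrm{vol}(C\cap Ch^{-1})dh\\
&=\int\limits_{C\times C}\sum_{\gamma\in G(F)}\Phi_s^+(g^{-1}\gamma h)dgdh<\infty.
\end{aligned}
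\end{equation}
Thus $\pi(\Phi_s)=\int\Phi_s(h)\pi(h)dh$ is a bounded operator on the $L^2$-closure of $\pi$, and \eqref{conv} says that
\begin{equation}\label{op}
\xi(\varphi,f_s)=(\pi(\Phi_s)\varphi)^\iota.
\end{equation}

Right translation of $\xi(\varphi,f_s)$ by $g$ amounts to right translation of $f_s$ by $t(g,1)$. Since $f_s$ is $K$-finite, $\xi(\varphi,f_s)$ is fixed by an open compact subgroup of the finite adele points of $G$, and involves only finitely many $K_{G,\infty}$-types. Neither the subgroup nor the set of types depends on $s$. By admissibility, the vectors in the closure of $\pi^\iota$ with these two properties form a finite dimensional subspace of $\pi^\iota$. Choose a basis $e_1,\dots,e_d$ of this subspace and points $g_1,\dots,g_d\in G(\A)$, such that $e_i(g_j)=\delta_{i,j}$. By \eqref{op}, for $\mathrm{Re}(s)$ large and all $g$,
$$
\xi(\varphi,f_s)(g)=\sum_{i=1}^d\xi(\varphi,f_s)(g_i)\,e_i(g).
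$$
Both sides are meromorphic in $s$ (Sec. \ref{eis}), so the equality holds in the whole plane. This proves the first part of the theorem.

\subsection{The Euler Product}
We take decomposable data in the sense of \cite{G-S1}, that is, $\varphi=\otimes_v\varphi_v$ and $\lambda_{L^0}(x)=\prod_vf_{v,s}(x_v)$. (The second condition holds for every decomposable section, because the local Whittaker-Speh-Shalika functionals are unique up to scalars \cite{C-F-Go-K}.) We may assume that $\lambda_{L^0}\ne0$. Let $S$ be a finite set of places, containing the Archimedean ones, outside which all data are unramified. In particular, for $v\notin S$, the group $K_{G,v}$ is stable under $\iota$ and fixes $\varphi_v$, and $f_{v,s}$ is right invariant under $t(K_{G,v}\times K_{G,v})$, with $f_{v,s}(1)=1$. Define
\begin{equation}\label{phiv}
\Phi_{v,s}(h)=\int\limits_{U_{L^0}(F_v)\backslash U(F_v)}f_{v,s}(ut(1,h))\psi_{U,v}^{-1}(u)du.
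\end{equation}
The vector $\pi(\Phi_s)\varphi$ is the integral, over $u$ and $h$, of the decomposable vector valued function $\lambda_{L^0}(ut(1,h))\psi_U^{-1}(u)\pi(h)\varphi$. By \eqref{L1}, this double integral converges absolutely for $\mathrm{Re}(s)$ large. It therefore factors,
$$
\pi(\Phi_s)\varphi=\bigotimes_v\pi_v(\Phi_{v,s})\varphi_v .
$$
Let $v\notin S$ and $k\in K_{G,v}$. In the integral defining $\Phi_{v,s}(kh)$ we may replace $t(1,kh)$ by $t(k^\iota,kh)$, and then the third part of Lemma \ref{inner} gives $\Phi_{v,s}(kh)=\Phi_{v,s}(h)$. Hence $\pi_v(\Phi_{v,s})\varphi_v$ is spherical, and so it is a multiple of $\varphi_v$. Pairing it with $\varphi_v$, we find that the multiple is
$$
c_v(s)=\int\limits_{G(F_v)}\Phi_{v,s}(h)\omega_{\pi_v}(h)dh,
$$
where $\omega_{\pi_v}$ is the normalized spherical function of $\pi_v$. This is the unramified local doubling integral. Together with \eqref{op}, we get \eqref{euler}. Finally, \eqref{dbl} is the inner product of $\xi(\varphi,f_s)$ with $\varphi_1$, so it has the same factor $\prod_{v\notin S}c_v(s)$. The theorem is proved. \qed

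\end{document}
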